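\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\Past}{\mathscr P}
\newcommand{\dd}{\mathrm d}

\title[A short proof of the uniqueness of SRB measures]{A short proof of the uniqueness of SRB measures for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lian and Zhang showed that, for a dissipative elliptic stochastic differential equation on $\R^d$, the Markovian measure is the only invariant measure satisfying the entropy formula. We give a short proof under the same hypotheses. The chain rule for entropy adds a nonnegative term to Ruelle's inequality: the information that the present state carries about the future noise. Equality forces this term to vanish, so the measure is Markovian. This replaces the Feynman--Kac operators, Katok's formula and Pesin blocks of the original proof.
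\end{abstract}
\maketitle

\section{Introduction}

The entropy of an invariant measure of a $C^2$ diffeomorphism of a closed manifold is at most the sum of its positive Lyapunov exponents \cite{Ru}. Pesin \cite{Pe} proved equality for smooth measures. Ledrappier and Young \cite{LY1} showed that, when a positive exponent is present, equality holds exactly for SRB measures. Random versions of these results can be found in \cite{Ki,LY2,LQ,BB,BL,Bi}.

We consider the stochastic differential equation
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\sum_{i=1}^m\sigma_i(X_t)\,\dd W^i_t
\end{equation}
on $\R^d$. It may have many invariant measures that depend on the future of the noise. Lian and Zhang \cite{LZ} recently proved that none of them satisfies the entropy formula. Their proof has three parts: spectral perturbation theory for Feynman--Kac operators, a Katok formula for non-ergodic measures, and volume estimates for Bowen balls on Pesin blocks.

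Our proof rests on one observation. Ruelle's counting argument bounds the uncertainty about the next position for an observer who sees the noise only as it arrives. Metric entropy is the uncertainty for an observer who knows all the noise in advance. The first exceeds the second by at least the information that the state carries about the coming noise.

The hypotheses are those of \cite{LZ}:
\begin{itemize}
\item[(H1)] $b\in C^\infty$ and $\sigma_1,\dots,\sigma_m\in C_b^\infty$;
\item[(H2)] for some $p>2$ and $c_1,c_2,c_3>0$,
\[
\langle x,b(x)\rangle\le-c_1|x|^p+c_2,\qquad |b(x)|+|\nabla b(x)|+|\nabla^2b(x)|\le c_3(1+|x|^p);
\]
\item[(H3)] the matrix $\sum_i\sigma_i\sigma_i^T$ is uniformly elliptic.
\end{itemize}
Let $(\Omega,\F,\mathbb P,(\theta_t))$ be the two-sided Wiener space with its shifts. Let $\F_s^t$ be the completed $\sigma$-algebra of the increments of $W$ on $[s,t]$, and write $\Past_t=\F_{-\infty}^t$. Equation \eqref{sde} generates a random dynamical system (RDS) $\varphi$, in which $\varphi(t,\omega):\R^d\to\R^d$ is an injective $C^2$ local diffeomorphism depending $\F_0^t$-measurably on $\omega$; see \cite[Chapter 4]{Ku} and \cite{Li}. On $\Omega\times\R^d$ we put
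\[
X_t(\omega,x)=\varphi(t,\omega,x),\qquad \Phi_t(\omega,x)=(\theta_t\omega,X_t(\omega,x)),\qquad T=\Phi_1 .
\]
Sub-$\sigma$-algebras of $\F$ are also viewed on $\Omega\times\R^d$. Thus $X_j\circ T=X_{j+1}$ and $T^{-1}\F_s^t=\F_{s+1}^{t+1}$.

\subsection{Invariant measures}
An \emph{invariant measure} is a probability $\nu$ on $\Omega\times\R^d$ that has marginal $\mathbb P$ and is preserved by every $\Phi_t$. It is \emph{Markovian} if its sample measures $\omega\mapsto\nu_\omega$ are $\Past_0$-measurable. We use two classical facts.
\begin{itemize}
\item[(F1)] Equation \eqref{sde} has a unique stationary measure $\gamma$. It has a smooth density, and all transition probabilities converge to it. This follows from (H3) and the Lyapunov function $|x|^2$; see \cite[Chapter 4]{Kh}.
\item[(F2)] Markovian measures correspond bijectively to stationary measures \cite[Section 1.7]{Ar}, so there is exactly one, denoted by $\mu$. Under $\mu$, the point $X_0$ has law $\gamma$ and is independent of $\F_0^\infty$. Since $\gamma$ is also the only stationary measure of the time-one chain, $\mu$ is $T$-ergodic \cite[Chapter I]{Ki}, \cite[Chapter I]{LQ}.
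\end{itemize}

\subsection{Metric entropy and the entropy formula}
Fix an invariant measure $\nu$. We write $H(Y\mid\mathscr G)$ for the conditional entropy under $\nu$ of a countably valued random variable $Y$. A list after the bar stands for the $\sigma$-algebra it generates. Besides the chain rule and monotonicity, we use two continuity properties \cite[\S5]{Ro}:
\begin{itemize}
\item[(E1)] if $\mathscr G_k\uparrow\mathscr G$ and $H(Y\mid\mathscr G_1)<\infty$, then $H(Y\mid\mathscr G_k)\downarrow H(Y\mid\mathscr G)$;
\item[(E2)] $H(Y\mid\mathscr G)=\sup_gH(g(Y)\mid\mathscr G)$, where $g$ runs over finitely valued functions.
\end{itemize}
For a finite Borel partition $\alpha$ of $\R^d$, let $\alpha(x)$ be the atom containing $x$. The \emph{metric entropy} is
\[
h_\nu(\varphi)=\sup_\alpha h_\nu(\varphi,\alpha),\qquad
h_\nu(\varphi,\alpha)=\lim_{N\to\infty}\frac1N H\big(\alpha(X_0),\dots,\alpha(X_{N-1})\mid\F\big).
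\]
Let $\chi^1_\nu\ge\dots\ge\chi^d_\nu$ be the Lyapunov exponents, whose existence is checked in Section \ref{s:int}. The \emph{entropy formula} is the identity
\begin{equation}\label{formula}
h_\nu(\varphi)=\chi_\nu^+,\qquad\text{where}\quad \chi_\nu^+=\int\sum_{i=1}^d\max\{\chi_\nu^i,0\}\,\dd\nu .
\end{equation}

\subsection{Main results}

\begin{thm}[Lian--Zhang \cite{LZ}]\label{main}
Assume \textup{(H1)--(H3)}. An invariant measure $\nu$ satisfies \eqref{formula} if and only if $\nu=\mu$.
\end{thm}

Uniqueness follows from a sharpened Ruelle inequality.

\begin{thm}\label{ruelle}
Let $\nu$ be an invariant measure, $l\ge0$ an integer, and $B$ a finitely valued $\F_l^{l+1}$-measurable random variable. Then
\[
h_\nu(\varphi)+H(B)-H(B\mid X_0,\Past_l)\le\chi_\nu^+ .
\]
\end{thm}

\begin{remark}
That $\mu$ itself satisfies \eqref{formula} is quoted in \cite{LZ} from the literature. The version on $\R^d$ in \cite{Bi} is stated for diffeomorphisms, while our maps need not be onto. We therefore include a proof, by Ma\~n\'e's method \cite{Ma}. The uniqueness argument does not depend on it.
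\end{remark}

\begin{remark}
Theorem \ref{ruelle} combines Ruelle's inequality with the invariance principle of Ledrappier \cite{Le}, Crauel \cite{Cr} and Avila--Viana \cite{AV}. In our setting that principle says that a measure without positive exponents is Markovian. Related entropy statements for partially hyperbolic maps appear in \cite{HHW,TY}.

The closest result we know is due to Brown and Rodriguez Hertz \cite{BRH}. For discrete noise of finite entropy on a compact manifold, they identify the Furstenberg entropy with the difference between a transverse entropy and the metric entropy, and prove a Ledrappier--Young formula for it. Up to time reversal, this is a more precise form of our inequality in their setting. Their finite entropy hypothesis excludes Brownian noise.

Our Lemma \ref{balance} is a form of the conservation law for directed information of Massey and Massey \cite{MM}, and Lemma \ref{count} is Ruelle's counting argument \cite{Ru}. Exponential moments and Sobolev embedding are used for the integrability estimates in \cite{LZ} as well. Here they are merged into one estimate, which avoids random attractors.
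\end{remark}

Section \ref{s:int} contains the integrability estimate, and Section \ref{s:ruelle} proves Theorem \ref{ruelle}. Section \ref{s:pesin} bounds the entropy of $\mu$ from below. Theorem \ref{main} is deduced in Section \ref{s:main}.

\section{Logarithmic integrability and Lyapunov exponents}\label{s:int}

For an integer $n\ge1$ and $f=\varphi(n,\omega)$, set
\[
M_n(\omega,x)=1+\|Df\|_{C^{1/2}(B(x,1))}+\|Df(x)^{-1}\| .
\]
Here the $C^{1/2}$ norm is the supremum norm plus the H\"older seminorm of exponent $1/2$.

\begin{proposition}\label{int}
For every invariant measure $\nu$ and every $n\ge1$, the functions $|X_0|^2$ and $\log M_n$ belong to $L^1(\nu)$.
\end{proposition}

\begin{proof}
Fix $n$ and let $q=2d$. Put $J_t=D_xX_t$, $Y_t=J_t^{-1}$, $K_t=D_x^2X_t$ and, with Euclidean norms,
\[
G_t=1+|J_t|^4+|Y_t|^4+|K_t|^2 .
\]

\begin{claim}\label{moment}
There is $\eta>0$ such that, for every $\lambda>0$ and $x\in\R^d$,
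\[
\mathbb E\Big[\big(e^{2\lambda|X_n|^2}G_n\big)^q\Big]\le C_\lambda e^{\eta|x|^2}.
\]
\end{claim}

\begin{proof}
With coefficients evaluated at $X_t$ and summation over $i$, the variational equations read
\begin{align*}
\dd J&=\nabla b\,J\,\dd t+\nabla\sigma_i\,J\,\dd W^i,\\
\dd Y&=Y\big(\nabla\sigma_i\nabla\sigma_i-\nabla b\big)\dd t-Y\,\nabla\sigma_i\,\dd W^i,\\
\dd K&=\big(\nabla b\,K+\nabla^2b(J,J)\big)\dd t+\big(\nabla\sigma_i\,K+\nabla^2\sigma_i(J,J)\big)\dd W^i .
\end{align*}
Note that $(|K|+|J|^2)^2\le2G$. By (H1), (H2) and It\^o's formula, $\log G_t$ therefore has drift at most $C_0(1+|X_t|^p)$ and bounded diffusion coefficients.

Choose $\eta$ with $2c_1\eta=qC_0+1$, and put
\[
U_t=(\eta+2q\lambda t)|X_t|^2+q\log G_t,\qquad 0\le t\le n.
\]
Write $\dd U_t=a_t\,\dd t+\langle v_t,\dd W_t\rangle$. By (H2) and the boundedness of the $\sigma_i$,
\[
a_t+\tfrac12|v_t|^2\le-|X_t|^p+C_\lambda(1+|X_t|^2)\le C'_\lambda,
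\]
because $p>2$. Hence $\exp(U_t-C_\lambda't)$ is a nonnegative local supermartingale, and $\mathbb E e^{U_n}\le e^{C_\lambda'n}G_0^q\,e^{\eta|x|^2}$. Since $G_0$ is a constant and $n\ge1$, the claim follows.
\end{proof}

The constant $\eta$ does not depend on $\lambda$, so we may take $\lambda=2(\eta+1)$. Consider the random $C^1$ function
\[
F=\big(e^{\lambda|f|^2},\,Df,\,(Df)^{-1}\big),\qquad f=\varphi(n,\omega).
\]
As $|\nabla Y|\le|Y|^2|K|\le G$, we have $|F|+|\nabla F|\le Ce^{2\lambda|X_n|^2}G_n$. By the claim,
\[
R(\omega)=\int_{\R^d}e^{-(\eta+1)|y|^2}\big(|F(y)|^q+|\nabla F(y)|^q\big)\,\dd y
\]
has finite expectation. Morrey's embedding $W^{1,2d}\subset C^{1/2}$ on unit balls gives, for all $x$ simultaneously,
\[
\|F\|^q_{C^{1/2}(B(x,1))}\le Ce^{2(\eta+1)|x|^2}R(\omega).
\]
Since $q\ge2$, there is a nonnegative $S\in L^1(\mathbb P)$ with
\begin{equation}\label{pathwise}
\log\|F\|_{C^{1/2}(B(x,1))}\le\tfrac\lambda2|x|^2+S(\omega)\qquad\text{for all }x\in\R^d .
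\end{equation}

The first component of $F$ now yields $|X_n|^2\le\frac12|X_0|^2+S$. Iterating this $k$ times and using the invariance of $\nu$, we find for each $N>0$
\[
\int\min\{|X_0|^2,N\}\,\dd\nu=\int\min\{|X_{kn}|^2,N\}\,\dd\nu\le\int\min\{2^{-k}|X_0|^2,N\}\,\dd\nu+2\,\mathbb ES .
\]
Let $k\to\infty$ and then $N\to\infty$ to get $|X_0|^2\in L^1(\nu)$. The other two components of $F$ in \eqref{pathwise} then give $\log M_n\in L^1(\nu)$.
\end{proof}

The multiplicative ergodic theorem thus applies to every invariant measure. Writing $s_1(A)\ge\dots\ge s_d(A)$ for singular values, we have $\chi^i_\nu=\lim_n\frac1n\log s_i(D_xX_n)$ almost everywhere. The function
\[
\Delta(A)=\prod_{i=1}^d\max\{s_i(A),1\}=\max_{0\le k\le d}\|A^{\wedge k}\|
\]
is submultiplicative, so Kingman's theorem gives
\begin{equation}\label{kingman}
\chi_\nu^+=\lim_{n\to\infty}\frac1n\int\log\Delta(D_xX_n)\,\dd\nu<\infty .
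\end{equation}

\section{Revisit of Ruelle's inequality for RDS}\label{s:ruelle}

We prove Theorem \ref{ruelle} after two lemmas. Fix $\nu$, $l$ and $B$ as in that theorem, and fix a finite Borel partition $\alpha$ of $\R^d$. Put
\[
A_j=\alpha(X_j),\qquad \delta=H(B)-H(B\mid A_0,\Past_l)\ge0 .
\]
The first lemma involves no geometry.

\begin{lemma}\label{balance}
Let $Z_0,Z_1,\dots$ be countably valued random variables of finite entropy, such that $A_j$ is a function of $Z_j$. Then
\[
h_\nu(\varphi,\alpha)+\delta\le\liminf_{N\to\infty}\frac1N\sum_{j=0}^{N-1}e_j,
\qquad e_j=H(Z_{j+1}\mid Z_0,\dots,Z_j,\Past_{j+1}).
\]
\end{lemma}

\begin{proof}
Write $\mathbf Z_j=(Z_0,\dots,Z_j)$ and $H_j=H(\mathbf Z_j\mid\Past_j)$. For $j\ge l$, the variable $B_j=B\circ T^{j-l}$ is $\F_j^{j+1}$-measurable, hence independent of $\Past_j$. Expanding $H(\mathbf Z_j,B_j\mid\Past_j)$ in both orders gives
\[
H(B_j)+H(\mathbf Z_j\mid B_j,\Past_j)=H_j+H(B_j\mid\mathbf Z_j,\Past_j).
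\]
By monotonicity and invariance, the left side is at least $H(B)+H(\mathbf Z_j\mid\Past_{j+1})$. Likewise, the right side is at most
\[
H_j+H(B_j\mid A_{j-l},\Past_j)=H_j+H(B\mid A_0,\Past_l).
\]
Therefore $H(\mathbf Z_j\mid\Past_{j+1})\le H_j-\delta$, and the chain rule gives
\[
H_{j+1}=H(\mathbf Z_j\mid\Past_{j+1})+e_j\le H_j-\delta+e_j .
\]
Summing over $l\le j<N$, we obtain
\[
H(A_0,\dots,A_{N-1}\mid\F)\le H_N\le H_l-(N-l)\delta+\sum_{j=0}^{N-1}e_j .
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

Let $Q_k(x)$ be the half-open dyadic cube of side $2^{-k}$ containing $x$. Each $Q_k(X_0)$ has finite entropy, since $|X_0|^2\in L^1(\nu)$. Below, $C_d$ denotes constants that depend only on $d$.

\begin{lemma}\label{count}
For every $n\ge1$,
\[
\limsup_{k\to\infty}H\big(Q_k(X_n)\mid Q_k(X_0),\Past_n\big)\le\int\log\Delta(D_xX_n)\,\dd\nu+C_d .
\]
\end{lemma}

\begin{proof}
Let $f=\varphi(n,\omega)$, and let $N_k(\omega,x)$ be the number of dyadic cubes of side $2^{-k}$ that meet $f(Q_k(x))$. This family of cubes contains $Q_k(X_n)$ and is determined by $Q_k(X_0)$ and $\Past_n$. So the conditional entropy is at most $\int\log N_k\,\dd\nu$.

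As soon as $\sqrt d\,2^{-k}<1$, the mean value inequality gives $N_k\le C_dM_n^d$. For fixed $(\omega,x)$ and large $k$, the set $f(Q_k(x))$ lies within distance $2^{-k}$ of $f(x)+Df(x)(Q_k(x)-x)$. It is then contained in a rotated box with sides $2^{1-k}\big(\sqrt d\,s_i(Df(x))+1\big)$, whence $N_k\le C_d\Delta(Df(x))$. Since $\log M_n\in L^1(\nu)$, the reverse Fatou lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruelle}]
Fix $n,k\ge1$ and apply Lemma \ref{balance} to
\[
Z_j=\begin{cases}(A_j,Q_k(X_j))&\text{if $n$ divides $j$},\\ A_j&\text{otherwise}.\end{cases}
\]
Write $j+1=rn+i$ with $1\le i\le n$. In the conditioning that defines $e_j$, keep only $Q_k(X_{rn})$ and $\Past_{j+1}$. Invariance then gives $e_j\le H(Z_i\mid Q_k(X_0),\Past_i)$. Hence
\[
n\big(h_\nu(\varphi,\alpha)+\delta\big)\le\sum_{i=1}^nH\big(A_i\mid Q_k(X_0),\Past_i\big)+H\big(Q_k(X_n)\mid Q_k(X_0),\Past_n\big).
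\]
Each $A_i$ is finitely valued and is determined by $X_0$ and $\Past_i$. By (E1), the sum tends to $0$ as $k\to\infty$. Apply Lemma \ref{count} to the last term, divide by $n$, and use \eqref{kingman}. This gives
\[
h_\nu(\varphi,\alpha)+H(B)-H(B\mid\alpha(X_0),\Past_l)\le\chi_\nu^+ .
\]
The left side increases when $\alpha$ is refined. Refine $\alpha$ along a sequence of finite partitions generating the Borel sets. By (E1), we may then replace $\alpha(X_0)$ by $X_0$ in the conditioning. Finally take the supremum over $\alpha$.
\end{proof}

\section{Entropy of the Markovian measure}\label{s:pesin}

\begin{proposition}\label{pesin}
$h_\mu(\varphi)\ge\chi_\mu^+$.
\end{proposition}

In this section all entropies and null sets refer to $\mu$, and we write $z=(\omega,x)$ and $f_\omega=\varphi(1,\omega)$. The map $T$ is injective and preserves $\mu$, so it is invertible modulo null sets. By (F2) the exponents are constant. Let $u$ be the number of positive ones; we may assume $u\ge1$. Fix $0<\varepsilon<1/2$ so small that $e^{\chi_\mu^u-\varepsilon}\ge e^\varepsilon+4\varepsilon$, and put
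\[
\kappa=\chi_\mu^+-d\varepsilon+d\log(1-2\varepsilon).
\]
It suffices to show $h_\mu(\varphi)\ge\kappa$.

\subsection{Volume of cells}
Call a positive function $g$ \emph{tempered} if $\frac1j\log g(T^jz)\to0$ almost everywhere as $j\to\pm\infty$. We use the Oseledets--Pesin reduction theorem for linear cocycles \cite[Theorem S.2.10]{KM}. It applies because $\log^+\|Df_\omega(x)^{\pm1}\|$ are integrable. It provides a measurable $L(z)\in GL(d,\R)$ such that $\Gamma=\|L\|+\|L^{-1}\|$ is tempered and
\[
\Lambda(z)=L(Tz)^{-1}Df_\omega(x)L(z)
\]
is block diagonal. Each distinct exponent $\chi$ has one block, whose size is the multiplicity of $\chi$ and whose singular values lie in $[e^{\chi-\varepsilon},e^{\chi+\varepsilon}]$. Grouping the blocks, we get $\Lambda=\Lambda^u\oplus\Lambda^{cs}$ on $\R^u\oplus\R^{d-u}$, with
\[
\|(\Lambda^u)^{-1}\|^{-1}\ge e^\varepsilon+4\varepsilon,\qquad \|\Lambda^{cs}\|\le e^\varepsilon,\qquad |\det\Lambda^u|\ge e^{\chi_\mu^+-d\varepsilon}.
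\]

\begin{lemma}\label{cone}
Suppose $\|\widetilde\Lambda_j-\Lambda(T^jz)\|\le\varepsilon$ for $0\le j<n$. Then the upper left $u\times u$ block of $\widetilde\Lambda_{n-1}\cdots\widetilde\Lambda_0$ has determinant at least $e^{n\kappa}$ in absolute value.
\end{lemma}

\begin{proof}
Let $\Theta:\R^u\to\R^{d-u}$ be linear with $\|\Theta\|\le1$, and write $\widetilde\Lambda_j(w,\Theta w)=(Uw,Vw)$. Then $\|U-\Lambda^u(T^jz)\|\le2\varepsilon$, so
\[
|Vw|\le(e^\varepsilon+2\varepsilon)|w|\le|Uw|,\qquad |\det U|\ge(1-2\varepsilon)^u|\det\Lambda^u(T^jz)|\ge e^\kappa .
\]
In particular, $\widetilde\Lambda_j$ carries the graph of $\Theta$ to the graph of $VU^{-1}$, which again has norm at most $1$. Start from $\Theta=0$ and iterate. The block in question is the product of the $n$ resulting matrices $U$.
\end{proof}

By Proposition \ref{int}, the function
\[
r(z)=\varepsilon^2\big(M_1(z)\Gamma(z)\Gamma(Tz)\big)^{-2}<1
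\]
is tempered. So there is a least integer $k(z)$ with $\sqrt d\,2^{-k(z)-|j|}\le r(T^jz)$ for all $j\in\mathbb Z$, and it satisfies $|k\circ T-k|\le1$. Define
\[
Z_0(z)=Q_{k(z)}(x),\qquad Z_j=Z_0\circ T^j\quad(j\in\mathbb Z).
\]
The cube $Z_0(z)$ has diameter at most $r(z)$. Hence, for $y\in Z_0(z)$,
\begin{equation}\label{chart}
\|L(Tz)^{-1}Df_\omega(y)L(z)-\Lambda(z)\|\le\varepsilon,\qquad |L(z)^{-1}(y-x)|\le1 .
\end{equation}
Moreover, $Z_1$ meets $f_\omega(Z_0)$, and its side is $\frac12$, $1$ or $2$ times that of $Z_0$. The family of such cubes is determined by $Z_0$ and $\F_0^1$, and has at most $C_dM_1^d$ members. Thus
\begin{equation}\label{finite}
H(Z_1\mid Z_0,\F_0^1)<\infty .
\end{equation}

\begin{lemma}\label{volume}
Let $\Xi_n(z)=\{y\in\R^d:\varphi(j,\omega,y)\in Z_j(z)\text{ for }0\le j\le n\}$. For almost every $z$ there is $c(z)<\infty$ such that $\gamma(\Xi_n(z))\le c(z)e^{-n\kappa}$ for all $n\ge1$.
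\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $\R^u$. For $v\in\R^{d-u}$, consider the slice
\[
S_v=\{w\in\R^u:x+L(z)(w,v)\in\Xi_n(z)\}
\]
and the $C^1$ map
\[
\psi(w)=\pi L(T^nz)^{-1}\Big(\varphi\big(n,\omega,x+L(z)(w,v)\big)-X_n(z)\Big).
\]
By \eqref{chart}, $S_v$ is empty unless $|v|\le1$, and $\psi(S_v)$ lies in the unit ball.

For $w\in S_v$, the chain rule and \eqref{chart} show that $D\psi(w)$ is a block of the kind described in Lemma \ref{cone}. Hence $|\det D\psi|\ge e^{n\kappa}$ on $S_v$.

For $w,w'\in S_v$, the two corresponding orbits lie in the same convex set $Z_j(z)$ at each time $j\le n$. Averaging the derivative along the segments joining them, we see that $\psi(w)-\psi(w')$ is obtained by applying such a block to $w-w'$. Hence $\psi$ is injective on $S_v$.

By change of variables, $S_v$ has $u$-dimensional volume at most $2^ue^{-n\kappa}$. By Fubini's theorem, $\Xi_n(z)$ has Lebesgue measure at most $2^d|\det L(z)|e^{-n\kappa}$. Finally, $\Xi_n(z)\subset Z_0(z)$, and the density of $\gamma$ is bounded on this cube.
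\end{proof}

\subsection{Proof of Proposition \ref{pesin}}
Let $p_n(z)$ be the conditional probability, given $\F_0^\infty$, of the word $(Z_0(z),\dots,Z_n(z))$. Since $X_j\in Z_j$, and $X_0$ has law $\gamma$ and is independent of $\F_0^\infty$, we have $p_n(z)\le\gamma(\Xi_n(z))$. Also $0<p_n\le p_0$ almost everywhere. Fatou's lemma and Lemma \ref{volume} give
\[
\liminf_{n\to\infty}\frac1nH(Z_1,\dots,Z_n\mid Z_0,\F_0^\infty)=\liminf_{n\to\infty}\frac1n\int\log\frac{p_0}{p_n}\,\dd\mu\ge\kappa .
\]
By the chain rule and invariance,
\[
H(Z_1,\dots,Z_n\mid Z_0,\F_0^\infty)=\sum_{j=0}^{n-1}H(Z_1\mid Z_{-j},\dots,Z_0,\F_{-j}^\infty).
\]
By \eqref{finite} and (E1), the summands decrease to $H(Z_1\mid\mathscr G)$, where $\mathscr G=\F\vee\sigma(Z_j:j\le0)$. Therefore $H(Z_1\mid\mathscr G)\ge\kappa$.

It remains to compare this quantity with $h_\mu(\varphi)$. Let $g$ be a finitely valued function on the set of dyadic cubes, and let $\alpha$ be a finite Borel partition of $\R^d$. The chain rule and invariance give
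\begin{align*}
N\,H(g(Z_1)\mid\mathscr G)&\le H\big(g(Z_0),\dots,g(Z_{N-1})\mid\F\big)\\
&\le H\big(\alpha(X_0),\dots,\alpha(X_{N-1})\mid\F\big)+N\,H\big(g(Z_0)\mid\alpha(X_0),\F\big).
\end{align*}
Hence $H(g(Z_1)\mid\mathscr G)\le h_\mu(\varphi)+H(g(Z_0)\mid\alpha(X_0),\F)$. As $\alpha$ increases to the Borel $\sigma$-algebra, the last term tends to $0$ by (E1), because $X_0$ and $\F$ generate all measurable sets. By (E2), $\kappa\le H(Z_1\mid\mathscr G)\le h_\mu(\varphi)$. Let $\varepsilon\to0$. \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

Theorem \ref{ruelle} with $B$ constant gives $h_\mu(\varphi)\le\chi_\mu^+$. Together with Proposition \ref{pesin}, this shows that $\mu$ satisfies \eqref{formula}.

Conversely, let $\nu$ be an invariant measure satisfying \eqref{formula}. Since $\chi_\nu^+<\infty$, Theorem \ref{ruelle} gives
\[
H(B\mid X_0,\Past_l)=H(B)
\]
for every $l\ge0$ and every finitely valued $\F_l^{l+1}$-measurable $B$. This says that, under $\nu$, the $\sigma$-algebra $\F_l^{l+1}$ is independent of
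\[
\sigma(X_0)\vee\Past_l=\sigma(X_0)\vee\Past_0\vee\F_0^l .
\]
By induction on $l$, the whole future $\F_0^\infty$ is independent of $\sigma(X_0)\vee\Past_0$. As $\F=\Past_0\vee\F_0^\infty$, every bounded Borel function $g$ on $\R^d$ satisfies
\[
\int g\,\dd\nu_\omega=\mathbb E_\nu[g(X_0)\mid\F]=\mathbb E_\nu[g(X_0)\mid\Past_0].
\]
So $\nu$ is Markovian, and $\nu=\mu$ by (F2). \qed

\end{document}
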